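# Multivariable adjunctions compose like subsets of a monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Gurski and Riehl proved that multivariable adjunctions and their mates form a cyclic double multicategory. We give a short proof whose only external input is the Yoneda lemma. We record an adjunction by its graph, the set of tuples of mutually transposed arrows, and show that composing adjunctions multiplies their graphs elementwise. Associativity and cyclic symmetry are then inherited, just as subsets of a monoid inherit associativity. Mates are the transformations that preserve graphs, so they compose by the interchange law.

## 1. Previous work and what is new

Kelly and Street [KS, Proposition 2.2] proved that the ordinary mates correspondence is an isomorphism of double categories. Motivated by Riehl's parametrised mates [R], Cheng, Gurski and Riehl extended this to any number of variables [CGR, Theorem 3.11]. I know of two approaches to their theorem.

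* The original proof fixes variables and reduces to the one-variable theory. Separate diagram chases show that mates are natural in the parameters, that mates of mates agree, and that mates respect substitution.
* Shulman [S] gives a conceptual treatment in much greater generality. He develops a Chu–Dialectica construction for multicategories equipped with a presheaf of polycategories, and derives a double Chu construction from it. He then finds multivariable adjunctions inside this and translates from polycategories to cyclic multicategories.

This paper gives a new proof of the same theorem, for arbitrary categories and all arities including zero, with every axiom holding strictly.

The new step, to my knowledge, is to treat the hom-set bijections of an adjunction as a **set of 2-cells** in a structure that involves no adjunctions. Lemma 2 says that composition of adjunctions is elementwise composition of these sets. This one calculation gives the associativity and cyclic laws for adjunctions, and also the compatibility of mates with substitution.

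The other ingredients are known ideas, and we prove what we need of them.

* Lemma 1 is a variant of the cofree cyclic operad of Templeton [T] and Drummond-Cole and Hackney [DH]. Tuples with one entry for each variable are also central in [S].
* The graph of an adjunction is close to Lawvere's description of adjunctions by comma categories [L], and to the profunctor description in [CGR, §3.2].
* Lemma 3 is the multivariable form of the hom-set description of conjugate transformations [M, IV.7].
* That equations without repeated variables pass from elements to subsets is classical [G].

## 2. The statement

Categories are small relative to a fixed universe. We write $A^*$ and $S^*$ for the opposites of a category $A$ and a functor $S$. Indices in a list $0,\dots,n$ are read modulo $n+1$.

### Cyclic double multicategories

Multicategories are non-symmetric. We present them by identities and partial compositions $g\circ_i f$, subject to the two unit laws and the two associativity laws, nested and parallel.

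A multicategory $M$ is *cyclic* if it has an involution $x\mapsto x^*$ on objects and maps
$$\sigma\colon M(x_1,\dots,x_n;x_0^*)\to M(x_2,\dots,x_n,x_0;x_1^*),$$
with $\sigma$ the identity when $n=0$. These must satisfy $\sigma 1_x=1_{x^*}$ and, for $f$ of arity $n$,
$$\sigma^{n+1}f=f,\qquad 
\sigma(g\circ_i f)=\begin{cases}\sigma g\circ_{i-1}f&(i\ge2),\\ \sigma f\circ_n\sigma g&(i=1,\ n\ge1).\end{cases}\tag{1}$$

A *(cyclic) double multicategory* is a category object in (cyclic) multicategories. It consists of two (cyclic) multicategories: one of 0-cells and vertical 1-cells, and one of horizontal 1-cells and 2-cells. Horizontal source, target, identity and composition preserve all their structure. In particular, writing a dot for horizontal composition,
$$(\beta'\circ_i\alpha')\cdot(\beta\circ_i\alpha)=(\beta'\cdot\beta)\circ_i(\alpha'\cdot\alpha),
\qquad \sigma\alpha'\cdot\sigma\alpha=\sigma(\alpha'\cdot\alpha).\tag{2}$$
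The first equation is the *interchange law*.

### Functors and natural transformations

Ordinary pasting gives a non-cyclic double multicategory $\mathbb F\mathrm{un}$. Its 0-cells are categories, its horizontal 1-cells are functors, and its vertical 1-cells are functors of several variables. A 2-cell $F\to F'$ with inputs $S_1,\dots,S_n$ and output $T$ is a natural transformation $\alpha\colon TF\Rightarrow F'S$, where $S=S_1\times\dots\times S_n$. For $\alpha'\colon F'\to F''$ with output $T'$, and $\beta\colon G\to G'$, the composites are
$$\alpha'\cdot\alpha=\alpha'S\circ T'\alpha,\qquad 
\beta\circ_i\alpha=G'(1,\dots,\alpha,\dots,1)\circ\beta(1,\dots,F,\dots,1).\tag{3}$$

The unit and associativity laws follow from functoriality. If $U'$ is the output of $\beta'$, the two sides of the interchange law are, omitting inactive variables,
$$G''\alpha'\circ(\beta'\circ U'G'\alpha)\circ U'\beta
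\quad\text{and}\quad
G''\alpha'\circ(G''T'\alpha\circ\beta')\circ U'\beta .$$
They agree by naturality of $\beta'$.

### Adjunctions

An *$n$-variable left adjunction* $F\colon(A_1,\dots,A_n)\to A_0^*$ consists of functors
$$F_k\colon A_{k+1}\times\dots\times A_{k-1}\to A_k^*\qquad(0\le k\le n)$$
and bijections
$$\phi_{kj}\colon A_j(F_ja,a_j)\to A_k(F_ka,a_k),$$
natural in $a=(a_0,\dots,a_n)$, with $\phi_{kk}=1$ and $\phi_{lk}\phi_{kj}=\phi_{lj}$. Here $F_ka$ means $F_k(a_{k+1},\dots,a_{k-1})$. We write arrows in $A_k$, so $F_k$ is contravariant.

This is what [CGR] calls a functor $F_0$ equipped with $n$-variable left adjoints. They specify the $\phi_{k+1,k}$ and require their cyclic composite to be the identity, which is the same data. For $n=0$ it is just an object of $A_0$.

The adjunction $\sigma F$ is obtained by shifting all indices, so $(\sigma F)_k=F_{k+1}$. An identity adjunction has identity functors and identity bijections.

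To compose, let $(G,\psi)$ be an adjunction on $B_0,\dots,B_m$, with $B_i=A_0^*$ for some $i\geq1$. For $a=(a_k)_{k\ne0}$ and $b=(b_l)_{l\ne i}$ there are natural bijections
$$A_k\big(F_k(a,G_ib),a_k\big)\xleftarrow{\ \phi_{k0}\ }A_0(F_0a,G_ib)=B_i(G_ib,F_0a)\xrightarrow{\ \psi_{li}\ }B_l\big(G_l(b,F_0a),b_l\big),\tag{4}$$
where $k\ne0$ and $l\ne i$, and $G_ib$ and $F_0a$ fill the missing positions. The adjunction $G\circ_iF$ has the functors $F_k(a,G_ib)$ and $G_l(b,F_0a)$, and its bijections pass through the middle of (4). This is the composition of [CGR]: taking $l=0$ in (4) gives the usual composite of two one-variable adjunctions. We assume no laws about these operations.

### Mates

Let $(F,\phi)$ and $(F',\phi')$ be $n$-variable adjunctions, let $S_k\colon A_k\to A_k'$ be functors, and put $Sa=(S_ka_k)_k$. Consider a natural transformation $\alpha_j$ with components
$$\alpha_{j,a}\colon F'_jSa\to S_jF_ja\quad\text{in }A_j'.$$
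Given $k\ne j$, fix and suppress all variables except the $j$th and $k$th. For $c\in A_j$ and $y\in A'_k$ we have the counits
$$\varepsilon_c=\phi_{jk}(1)\colon F_jF_kc\to c,\qquad \varepsilon'_y=\phi'_{kj}(1)\colon F'_kF'_jy\to y.$$
The *mate of $\alpha_j$ at $k$* is the usual one-variable mate, with components
$$\varepsilon'_{S_kF_kc}\circ F'_k\big(S_j\varepsilon_c\circ\alpha_{j,F_kc}\big)\colon\ F'_kS_jc\to S_kF_kc.\tag{5}$$
Its naturality in the suppressed variables is part of what must be proved.

**Theorem (Cheng–Gurski–Riehl).** *With the operations above, categories and multivariable left adjunctions form a cyclic multicategory. It extends to a cyclic double multicategory $\mathbb M\mathrm{Adj}$ in which:*

* *the horizontal 1-cells are functors, with involution $S\mapsto S^*$;*
* *the 2-cells $F\to F'$ with inputs $S_1,\dots,S_n$ and output $S_0^*$ are all natural transformations $S_0^*F_0\Rightarrow F'_0(S_1\times\dots\times S_n)$, composed by (3);*
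* *the cyclic action sends a 2-cell to its mate at $1$.*

## 3. The proof

### Step 1. Tuples

We first forget the bijections $\phi$ and keep only the tuple of functors.

Let $M$ be any multicategory with an involution on its set of objects. Define $\widehat M$ to have the same objects, a multimap $(x_1,\dots,x_n)\to x_0^*$ being an arbitrary tuple
$$f=(f_0,\dots,f_n),\qquad f_k\in M(x_{k+1},\dots,x_{k-1};x_k^*).$$
Regard $f$ as a vertex with cyclically ordered *legs*. Leg $k$ has colour $x_k$ and carries $f_k$, and leg $0$ is marked. Let $\sigma$ move the mark to the next leg.

If leg $r$ of $f$ and leg $s$ of $g$ have colours $x$ and $x^*$, we can *glue* them. Delete these two legs, splice the two cyclic orders, and let the remaining legs carry
$$f_k[g_s]\quad(k\ne r),\qquad g_l[f_r]\quad(l\ne s).\tag{6}$$
Brackets denote composition in $M$ at the input belonging to the deleted leg. This rule is symmetric in $f$ and $g$ and ignores the marks.

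Define $g\circ_if$ by gluing leg $0$ of $f$ to leg $i$ of $g$ and keeping the mark of $g$. The identity of $x$ is $(1_x,1_{x^*})$.

**Lemma 1.** *$\widehat M$ is a cyclic multicategory, and $f\mapsto f_0$ preserves identities and composition.*

*Proof.* The unit laws and the last assertion are immediate from (6).

Each associativity law compares the two orders of gluing three tuples in a row, say $f$ to $g$ and $g$ to $h$. Both orders give the same cyclic order of legs and the same mark. Suppose that leg $r$ of $f$ meets leg $s$ of $g$, and leg $t$ of $g$ meets leg $u$ of $h$. By associativity in $M$, in either order the remaining legs carry
$$f_k\big[g_s[h_u]\big],\qquad g_l[f_r,h_u],\qquad h_m\big[g_t[f_r]\big].$$

Clearly $\sigma^{n+1}f=f$ and $\sigma1_x=1_{x^*}$. In each composition law in (1), the two sides glue the same legs. They also mark the same leg, namely leg $1$ of $g$ if $i\ge2$ and leg $1$ of $f$ if $i=1$. ∎

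The construction is functorial for involution-preserving maps of multicategories. It preserves pullbacks, since a tuple of pairs is a pair of tuples. Applying it to $\mathbb F\mathrm{un}$, with the involutions $A\mapsto A^*$ and $S\mapsto S^*$, therefore gives a cyclic double multicategory $\mathbb T$.

The vertical 1-cells of $\mathbb T$ are tuples of functors $F=(F_k)$. A 2-cell $\alpha\colon F\to F'$ consists of functors $S_k\colon A_k\to A'_k$ and arbitrary natural transformations
$$\alpha_{k,a}\colon F'_kSa\to S_kF_ka\qquad(0\le k\le n).$$
Horizontal composition is entrywise. Comparing (4) with (6), we see that passing from an adjunction to its tuple of functors preserves $\circ_i$, $\sigma$ and identities.

### Step 2. Graphs

There is exactly one tuple of functors on $n+1$ copies of the terminal category. A *point* of a tuple $F$ is a 2-cell of $\mathbb T$ from this trivial tuple to $F$. Explicitly, a point $p$ consists of objects $a_k\in A_k$ and arrows
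$$p_k\colon F_ka\to a_k\qquad(0\le k\le n).$$
A 2-cell $\alpha\colon F\to F'$ sends points of $F$ to points of $F'$ by horizontal composition:
$$(\alpha\cdot p)_k=S_kp_k\circ\alpha_{k,a}.\tag{7}$$

Trivial tuples are closed under $\circ_i$ and $\sigma$, so points are too. For sets of points $P$ and $Q$, put
$$\sigma P=\{\sigma p:p\in P\},\qquad Q\circ_iP=\{q\circ_ip: q\in Q,\ p\in P,\ q\circ_ip\text{ is defined}\}.$$

The *graph* $\Gamma F$ of an adjunction $F$ is the set of its points satisfying $p_k=\phi_{kj}(p_j)$ for all $j,k$. Given $a$, any one arrow $p_j$ extends uniquely to such a point. An adjunction is determined by its tuple of functors and its graph, and clearly $\Gamma(\sigma F)=\sigma\Gamma F$.

**Lemma 2.** $\Gamma(G\circ_iF)=\Gamma G\circ_i\Gamma F$.

*Proof.* Use the notation of (4). Points $p\in\Gamma F$ and $q\in\Gamma G$ are composable when $a_0$ and $b_i$ are the same object $x$. Since $B_i=A_0^*$, we can then form
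$$w=\big(F_0a\xrightarrow{\ p_0\ }x\xrightarrow{\ q_i\ }G_ib\big)\quad\text{in }A_0.$$
By (6) and (3), the entries of $q\circ_ip$ are the left sides of
$$p_k\circ F_k(a,q_i)=\phi_{k0}(w),\qquad q_l\circ G_l(b,p_0)=\psi_{li}(w).$$
These equations hold by naturality of $\phi$ in $a_0$ and of $\psi$ in $b_i$. So $q\circ_ip$ is exactly the point of $\Gamma(G\circ_iF)$ that corresponds to $w$ in (4). Every $w\colon F_0a\to G_ib$ occurs: take $x=F_0a$, $p_0=1$ and $q_i=w$. ∎

### Step 3. Mates

Let $F$ and $F'$ be adjunctions. Say that a 2-cell $\alpha$ of $\mathbb T$ between their tuples *preserves graphs* if $\alpha\cdot p\in\Gamma F'$ for every $p\in\Gamma F$.

**Lemma 3.** *Fix the functors $S_k$ and an index $j$. Every natural transformation $\alpha_j$ is the $j$th entry of exactly one graph-preserving 2-cell. The other entries are the mates of $\alpha_j$.*

*Proof.* The formula $\theta_k(u)=S_ku\circ\alpha_{k,a}$ gives a bijection between natural transformations $\alpha_k$ and maps
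$$\theta_k\colon A_k(F_ka,a_k)\to A'_k(F'_kSa,S_ka_k)$$
natural in $a$. Indeed, with the other variables fixed, this is the Yoneda lemma in $a_k$, and the inverse is $\alpha_{k,a}=\theta_k(1_{F_ka})$. For an arrow $h\colon a\to\tilde a$ in the other variables, naturality of $\theta_k$ reads
$$S_ku\circ S_kF_kh\circ\alpha_{k,\tilde a}=S_ku\circ\alpha_{k,a}\circ F'_kSh.$$
This holds for all $u$ exactly when it holds for $u=1$, which is naturality of $\alpha_k$.

By (7), $\alpha$ preserves graphs if and only if
$$\theta_k=\phi'_{kj}\,\theta_j\,\phi_{jk}\quad\text{for all }k.$$
The right side is natural in $a$, which proves existence and uniqueness. Evaluating at $1_{F_kc}$ gives
$$\alpha_{k,c}=\phi'_{kj}\big(S_j\varepsilon_c\circ\alpha_{j,F_kc}\big).$$
This is (5), because $\phi'_{kj}(v)=\varepsilon'\circ F'_kv$ by naturality of $\phi'$. ∎

### Proof of the theorem

*Vertical 1-cells.* The two associativity laws and the laws (1) hold in $\mathbb T$, both for tuples of functors and for points. In each of these laws, every variable occurs exactly once on each side, and the two sides are defined for the same arguments. The laws therefore hold for sets of points. By Lemma 2, they hold for adjunctions.

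If one factor in (4) is an identity adjunction, its functors and bijections are identities, so the composite is the other factor. Also $\sigma 1_A=1_{A^*}$ by definition. Thus adjunctions form a cyclic multicategory.

*2-cells.* Take as 2-cells the triples $(F,F',\alpha)$, where $F,F'$ are adjunctions and $\alpha$ is a graph-preserving 2-cell of $\mathbb T$. These clearly include the horizontal identities and are closed under horizontal composition. They include the vertical identity on a functor $S$: the graph of an identity adjunction consists of the points $(u,u)$, and these are sent to $(Su,Su)$.

Let $\alpha\colon F\to F'$ and $\beta\colon G\to G'$ preserve graphs. Every point of $\Gamma(\sigma F)$ has the form $\sigma p$ with $p\in\Gamma F$. By Lemma 2, every point of $\Gamma(G\circ_iF)$ has the form $q\circ_ip$ with $q\in\Gamma G$ and $p\in\Gamma F$. The laws (2) in $\mathbb T$ give
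$$\sigma\alpha\cdot\sigma p=\sigma(\alpha\cdot p)\in\Gamma(\sigma F'),$$
$$(\beta\circ_i\alpha)\cdot(q\circ_ip)=(\beta\cdot q)\circ_i(\alpha\cdot p)\in\Gamma G'\circ_i\Gamma F'=\Gamma(G'\circ_iF').$$
So the triples are closed under $\sigma$ and $\circ_i$.

Every axiom for 2-cells holds in the first two entries of a triple by the first part of the proof, and in the third because it holds in $\mathbb T$. We have therefore constructed a cyclic double multicategory.

*Identification.* By Lemma 3, $\alpha\mapsto\alpha_0$ is a bijection from these 2-cells to those in the theorem. It carries identities and both compositions to those of $\mathbb F\mathrm{un}$, by Lemma 1 and because horizontal composition is entrywise. Finally, $(\sigma\alpha)_0=\alpha_1$ is the mate of $\alpha_0$ at $1$, by Lemma 3. ∎

## 4. Consequences and comparison

Two companion results of [CGR] follow at once from Lemma 3.

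* **Mates of mates** [CGR, Theorem 2.16]. Taking the mate of $\alpha_i$ at $j$ and then at $k$ gives its mate at $k$, since all three are entries of one graph-preserving 2-cell.
* **Independence of conventions** [CGR, Theorem 3.14]. Choose $w_n\in\{0,\dots,n\}$ for each $n$. Recording an $n$-ary 2-cell by $\alpha_{w_n}$ in place of $\alpha_0$ gives an isomorphic cyclic double multicategory, and the isomorphism is given by mates.

The table shows what replaces each part of the original proof.

| Required fact | In [CGR] | Here |
|---|---|---|
| Adjunctions form a cyclic multicategory | Mac Lane's parameter theorem and reduction to one variable | Lemmas 1 and 2 |
| Mates are natural in the parameters | A sequence of five pasting diagrams | Existence in Lemma 3 |
| Mates of mates agree | Generalised triangle identities and a seven-region diagram | Uniqueness in Lemma 3 |
| Mates respect horizontal composition | The Kelly–Street theorem | Graph-preserving maps compose |
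| Mates respect substitution | Two cases, using Kelly–Street and a dinaturality chase | Lemma 2 and interchange |

Compared with [S], the proof needs no polycategories, no Chu or Dialectica construction, and no translation back to cyclic multicategories. The saving is not only a matter of specialising to categories. In the Chu–Dialectica approach the hom-set isomorphisms form a second layer of structure, with its own composition, over the tuples of functors. Here they are sets of 2-cells already present in $\mathbb T$, and they inherit its laws.

The proof also uses no coends, so there are no associativity isomorphisms to make strict. It uses neither the triangle identities nor the one-variable mates theorem, which it recovers for categories as the case $n=1$.
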